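\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dual}{^{\vee}}
\DeclareMathOperator{\Hom}{Hom}
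\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Varieties with $h^{1,1}=0$]{On smooth projective varieties with $h^{1,1}=0$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth complex projective variety of positive dimension has Hodge number $h^{1,1}\ge 1$.
We prove that this inequality fails in every positive characteristic and in every dimension larger than $1$.
In dimension $2$, our examples are twisted forms of generalized Raynaud surfaces.
They have ample canonical bundle, except in characteristic $3$,
where they are quasi-elliptic surfaces without a section.
In higher dimensions, we use free quotients of supersingular abelian varieties.
As an application, we obtain a smooth proper rigid-analytic variety in characteristic $0$
that has projective reduction and satisfies $h^{1,1}=0$.
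\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n>0$ over an algebraically closed field $k$.
The \emph{Hodge numbers} of $X$ are the integers
$$
h^{i,j}(X):=\dim H^j(X,\Omega^i_X).
$$
Every line bundle $L$ on $X$ has a Chern class $c_1(L)\in H^1(X,\Omega_X^1)$,
and the trace of $c_1(L)^n$ is the image in $k$ of the intersection number $L^n$.
When $k$ is of characteristic $0$, an ample line bundle therefore gives
\begin{equation}\label{eq:positivity}
h^{1,1}(X)\ge 1.
\end{equation}
When $k$ is of characteristic $p>0$, the same argument proves~\eqref{eq:positivity}
as long as some $L^n$ is prime to $p$.
Otherwise it gives no information, and a primitive ample line bundle can indeed have Chern class $0$.
This happens on the supersingular $K3$ surface with Artin invariant $1$ (Ogus~\cite{Ogus}),
although $h^{1,1}=20$ for that surface.

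\medskip

The constraints on Hodge numbers have been studied by many authors.
For complex varieties, see Kotschick and Schreieder~\cite{KotschickSchreieder} and Schreieder~\cite{Schreieder}.
In positive characteristic, Serre~\cite{Serre} showed that Hodge symmetry fails.
Van Dobben de Bruyn~\cite{vDdB} determined the linear relations among the Hodge numbers,
and van Dobben de Bruyn and Paulsen~\cite{vDdBPaulsen} proved that,
modulo any given integer, the only constraints are $h^{0,0}=1$ and Serre duality.
These results concern equalities and congruences.
As far as we know, it has remained undecided whether the inequality~\eqref{eq:positivity}
holds in positive characteristic, even for surfaces.

\medskip

In this paper, we settle this question for all $p$ and $n$.
From now on, $k$ is an algebraically closed field of characteristic $p>0$.
For a curve, we have $h^{1,1}=1$ by Serre duality.

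\begin{theorem}\label{thm:main}
For every $n\ge 2$, there exists a smooth projective variety $X$ of dimension $n$ over $k$
such that $H^1(X,\Omega^1_X)=0$.
\end{theorem}

On such a variety, every line bundle admits a connection,
and the intersection number of any $n$ divisors is divisible by $p$.

\medskip

We use two different constructions.
First, we treat surfaces.
Here $H^1(X,\Omega_X^1)$ lies in the middle degree,
and its vanishing cannot be inherited from an ambient variety by a Lefschetz theorem.
We put
\begin{equation}\label{eq:q}
q:=\begin{cases} p & \textrm{if $p$ is odd,}\\ 4 & \textrm{if $p=2$.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:surface}
Let $\delta\ge 2$ be an integer, and put $g:=1+\delta q(q-1)$.
Then there exists a smooth projective surface $X$ over $k$,
fibered in plane curves of degree $q$ over a curve of genus $g$, such that
$$
h^{1,1}(X)=0,\qquad K_X^2=(q-3)(q+2)(2g-2),\qquad c_2(X)=4-4g.
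$$
If $p\ne 3$, then $K_X$ is ample.
If $p=3$, then the fibration is quasi-elliptic and has no section.
\end{theorem}

These surfaces are twisted forms of surfaces of the type that Raynaud~\cite{Raynaud}
built over the curves of Tango~\cite{Tango} as counterexamples to Kodaira vanishing,
and that were generalized by Lang~\cite{Lang} and Mukai~\cite{Mukai}.
The smooth locus of the untwisted fibration is a form of the additive group in the sense of Russell~\cite{Russell}.
We replace it by a non-trivial torsor, as Artin~\cite{Artin} did for supersingular elliptic $K3$ surfaces.
We show that this kills $H^1(X,\Omega_X^1)$ when the base curve satisfies a vanishing condition
(Definition~\ref{def:admissible}),
and we construct curves satisfying this condition in every characteristic.

\medskip

The surfaces of Theorem~\ref{thm:surface} have negative Euler number,
and so are far from the complex surfaces of the same Kodaira dimension.
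The second construction shows that~\eqref{eq:positivity} also fails for varieties of a much more familiar kind.
Let $W(k)$ be the ring of Witt vectors of $k$.

\begin{theorem}\label{thm:quotient}
There exists a smooth projective variety $Z$ of positive dimension over $k$ with the following properties.
\begin{itemize}
\item[(1)] $Z$ is the quotient of a supersingular abelian variety by a free action of a finite group of order prime to $p$.
\item[(2)] $K_Z$ is trivial, and $h^{1,0}(Z)=h^{0,1}(Z)=h^{1,1}(Z)=0$.
\item[(3)] $Z$ lifts to a smooth proper formal scheme over $W(k)$.
\end{itemize}
\end{theorem}

The cases $n\ge 3$ of Theorem~\ref{thm:main} are obtained from powers of $Z$ by taking hypersurface sections.

\medskip

Smooth proper rigid-analytic varieties with projective reduction have been considered
as non-archimedean analogues of compact K\"ahler manifolds (see Hansen and Li~\cite{HansenLi}).
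Petrov~\cite{Petrov} showed, by means of finite group actions on formal abelian schemes,
that they can violate Hodge symmetry.
By Theorem~\ref{thm:quotient}, they need not carry any analogue of the K\"ahler class in Hodge cohomology either:

\begin{corollary}\label{cor:rigid}
There exists a smooth proper rigid-analytic variety of positive dimension over $W(k)[1/p]$
that has smooth projective reduction and satisfies $h^{1,1}=0$.
\end{corollary}

The plan of the paper is the following.
In Section~\ref{sec:pre}, we recall the notion of Tango structure and define admissible Tango triples.
In Section~\ref{sec:bundle}, we study a vector bundle of rank $2$ attached to such a triple.
In Section~\ref{sec:surface}, we construct a surface with $h^{1,1}=0$ from this bundle.
In Section~\ref{sec:existence}, we show that admissible Tango triples exist, and obtain Theorem~\ref{thm:surface}.
In Section~\ref{sec:abelian}, which is independent of Sections~\ref{sec:pre}--\ref{sec:existence},
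we prove Theorem~\ref{thm:quotient} and Corollary~\ref{cor:rigid},
and treat the cases $n\ge 3$ of Theorem~\ref{thm:main}.

\medskip

{\bf Convention.}
Varieties are irreducible.
The letter $q$ always denotes the integer~\eqref{eq:q}; note that $q\ge 3$.
We write $\cL^m$ for the $m$th tensor power of a line bundle $\cL$.

\section{Preliminaries}\label{sec:pre}

\subsection{The Frobenius morphism of a curve}
Let $C$ be a smooth projective curve over $k$,
and let $F\colon C\to C$ be the absolute $q$th power Frobenius morphism.
Thus $F_*\cO_C$ is the sheaf $\cO_C$ with the module structure $c\cdot h=c^qh$.
If $a$ is a regular function on an open set $U$ such that $da$ vanishes nowhere,
then $1,a,\dots,a^{q-1}$ is a basis of $F_*\cO_C$ over $U$.
We regard $\cO_C$ as the subbundle of $F_*\cO_C$ generated by $1$, and put
$$
\cB:=F_*\cO_C/\cO_C.
$$
This is a vector bundle of rank $q-1$.
For a line bundle $\cM$ on $C$, the projection formula gives an exact sequence
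$$
0\to\cM\to F_*(\cM^q)\to\cB\otimes\cM\to 0,
$$
in which the first map is $m\mapsto m^q$.
Its long exact sequence yields the next lemma.

\begin{lemma}\label{lem:frob}
Suppose that $H^0(C,\cM^q)=0$,
and that the $q$th power map $H^1(C,\cM)\to H^1(C,\cM^q)$ is injective.
Then $H^0(C,\cB\otimes\cM)=0$.
\end{lemma}

\subsection{Tango triples}
The following notion goes back to Tango~\cite{Tango} and Raynaud~\cite{Raynaud}.
For higher powers of the Frobenius morphism, see also Hoshi~\cite{Hoshi}.

\begin{definition}
A \emph{Tango triple} $(C,\cA,\cL)$ consists of
\begin{itemize}
\item a smooth projective curve $C$,
\item a subbundle $\cA\subset F_*\cO_C$ that has locally a basis $1,a$ with $da$ nowhere vanishing, and
\item a line bundle $\cL$ on $C$ with an isomorphism $\cA/\cO_C\cong\cL^{q-1}$.
\end{itemize}
A \emph{frame} over an open set $U\subset C$ is a pair $(l,a)$,
where $l$ is a generator of $\cL|_U$ and $a\in\cA(U)$ is mapped to $l^{q-1}$.
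\end{definition}

If $(l,a)$ and $(ul,a')$ are frames, then $a'=u^{q(q-1)}a+v^q$ for a regular function $v$.
It follows that $da$ vanishes nowhere for every frame,
and that $l^{q(q-1)}\mapsto da$ defines an isomorphism $\cL^{q(q-1)}\cong\omega_C$.
Denoting by $g$ the genus of $C$ and by $d$ the degree of $\cL$, we have
\begin{equation}\label{eq:genus}
2g-2=q(q-1)d.
\end{equation}

By definition, $\cL^{q-1}$ is a subbundle of $\cB$.
Our condition is that no smaller positive power of $\cL$ maps non-trivially to $\cB$.

\begin{definition}\label{def:admissible}
A Tango triple $(C,\cA,\cL)$ is \emph{admissible} if $d\ge 3$ and
$$
H^0(C,\cB\otimes\cL^{-i})=0\qquad\textrm{for $i=1,\dots,q-2$.}
$$
\end{definition}

\section{A vector bundle of rank $2$}\label{sec:bundle}

In this section and the next, we fix an admissible Tango triple $(C,\cA,\cL)$.
We put $\cW:=\cA\otimes\cL$, so that there is an exact sequence
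\begin{equation}\label{eq:W}
0\to\cL\to\cW\xrightarrow{\;\lambda\;}\cL^q\to 0.
\end{equation}

\begin{proposition}\label{prop:sym}
We have $\Hom(\Sym^j(\cW\dual),\cO_C)=0$ for $j=1,\dots,q-2$.
In particular, we have $H^0(C,\cW)=0$.
\end{proposition}

\begin{proof}
For $0\le j\le q-1$, the multiplication of $F_*\cO_C$ identifies $\Sym^j\cA$
with the subbundle $\cA_j\subset F_*\cO_C$ with local basis $1,a,\dots,a^j$, where $(l,a)$ is a frame.
Since $\det\cW\cong\cL^{q+1}$, we have $\cW\dual\cong\cA\otimes\cL^{-q}$. Hence
\begin{equation}\label{eq:syms}
\Sym^j\cW\cong\cA_j\otimes\cL^j,\qquad \Sym^j(\cW\dual)\cong\cA_j\otimes\cL^{-qj}.
\end{equation}
Consider the pairing given by multiplication
$$
F_*\cO_C\times F_*\cO_C\to F_*\cO_C/\cA_{q-2}\cong\cL^{(q-1)^2}.
$$
For $0\le i,j\le q-1$, its value on $(a^i,a^j)$ is a generator if $i+j=q-1$, and is $0$ otherwise.
Indeed, if $i+j\ge q$, then $a^{i+j}$ is an $\cO_C$-multiple of $a^{i+j-q}\in\cA_{q-2}$.
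Therefore the pairing is perfect, and the annihilator of $\cA_{q-2}$ is $\cO_C$.
This gives $\cA_{q-2}\dual\cong\cB\otimes\cL^{-(q-1)^2}$.
Because $q(q-2)-(q-1)^2=-1$, we obtain from~\eqref{eq:syms} that
\begin{equation}\label{eq:top}
(\Sym^{q-2}(\cW\dual))\dual\cong\cB\otimes\cL^{-1}.
\end{equation}
By admissibility, this proves the case $j=q-2$.

Suppose that $p=2$, so that $q=4$. Only $j=1$ remains.
A non-zero homomorphism $\cW\dual\to\cO_C$ would induce a non-zero homomorphism
$\Sym^2(\cW\dual)\to\cO_C$, which we have just excluded.

Suppose that $p$ is odd, so that $q=p$.
For $j<p$, we have $(\Sym^j(\cW\dual))\dual\cong\Sym^j\cW$.
Thus~\eqref{eq:top} reads $\cA_{q-2}\otimes\cL^{q-1}\cong\cB$, and for $1\le j\le q-2$ we have
$$
(\Sym^j(\cW\dual))\dual\;\cong\;\cA_j\otimes\cL^j\;\subset\;\cA_{q-2}\otimes\cL^j\;\cong\;\cB\otimes\cL^{-(q-1-j)}.
$$
The last bundle has no non-zero sections by admissibility.
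\end{proof}

Besides the linear map $\lambda$, there is a $q$-linear map $\iota\colon\cW\to\cL^q$,
namely the inclusion $\cA\otimes\cL\subset F_*\cO_C\otimes\cL=F_*(\cL^q)$.
We put
$$
\Phi:=\iota-\lambda\colon\cW\to\cL^q.
$$
It is a homomorphism of sheaves of abelian groups.
Given a frame $(l,a)$, we denote by $(x,y)$ the section $x\cdot(a\otimes l)+y\cdot(1\otimes l)$ of $\cW$. Then
\begin{equation}\label{eq:Phi}
\Phi(x,y)=(y^q+ax^q-x)\,l^q.
\end{equation}
By this formula, $\Phi$ is also a homomorphism of group schemes over $C$
between the total spaces of $\cW$ and $\cL^q$.

\begin{proposition}\label{prop:xi}
The homomorphism $H^1(C,\cW)\to H^1(C,\cL^q)$ induced by $\Phi$ has a non-zero kernel.
\end{proposition}

\begin{proof}
This homomorphism is the difference of a $q$-linear map and a linear map.
In terms of bases, it is given by $h^1(\cL^q)$ polynomials in $h^1(\cW)$ variables without constant terms.
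Hence it suffices to show that $h^1(\cW)>h^1(\cL^q)$.
By Proposition~\ref{prop:sym} and~\eqref{eq:W}, we have $h^1(\cW)=-\chi(\cL)-\chi(\cL^q)$.
Since $0\le qd\le 2g-2$, Clifford's inequality gives $h^0(\cL^q)\le qd/2+1$.
Using~\eqref{eq:genus}, we obtain
$$
h^1(\cW)-h^1(\cL^q)=g-1-d-h^0(\cL^q)\ge\frac{(q^2-2q-2)\,d}{2}-1.
$$
The right-hand side is positive, because $q\ge 3$ and $d\ge 3$.
\end{proof}

\section{Twisted Raynaud surfaces}\label{sec:surface}

\subsection{The construction}
We fix a non-zero class $\xi\in H^1(C,\cW)$ in the kernel given by Proposition~\ref{prop:xi}.
Let $\{U_\alpha\}$ be a covering of $C$ by affine open sets that carry frames.
We represent $\xi$ by a \v{C}ech cocycle $\{\xi_{\alpha\beta}\}$, and choose $c_\alpha\in\cL^q(U_\alpha)$ such that
$$
\Phi(\xi_{\alpha\beta})=c_\alpha-c_\beta.
$$
Gluing the total spaces of the bundles $\cW|_{U_\alpha}$ by the translations $w_\alpha=w_\beta+\xi_{\alpha\beta}$,
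we obtain a bundle $V\to C$ of affine planes.
Let $\cP_j$ be the sheaf on $C$ of functions on $V$ that are polynomials of degree $\le j$ along the fibers. We have
\begin{equation}\label{eq:filtration}
\cO_C=\cP_0\subset\cP_1\subset\cdots,\qquad \cP_j/\cP_{j-1}\cong\Sym^j(\cW\dual).
\end{equation}
The class of the extension
\begin{equation}\label{eq:P1}
0\to\cO_C\to\cP_1\to\cW\dual\to 0
\end{equation}
is $\xi$ up to sign, and hence~\eqref{eq:P1} does not split.

Let $\rho\colon\overline{V}=\Proj(\Sym\cP_1)\to C$ be the projective completion of $V$,
and let $H=\overline{V}\setminus V$ be the divisor at infinity.
For $j\ge 0$, we have $\rho_*\cO(jH)=\cP_j$, and the higher direct images vanish.

Since $\Phi$ is additive, the equations $\Phi(w_\alpha)=c_\alpha$ are compatible with the gluing,
and define a closed subscheme $X^\circ\subset V$.
We denote by $X$ its closure in $\overline{V}$, by $f\colon X\to C$ the projection, and put
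$$
\Sigma:=X\cap H.
$$
Let $(l,a)$ be a frame over $U_\alpha$, and write $c_\alpha=b\,l^q$.
By~\eqref{eq:Phi}, the scheme $X$ is defined in $U_\alpha\times\PP^2$ by
\begin{equation}\label{eq:X}
y^q+ax^q-xz^{q-1}-bz^q=0,
\end{equation}
and $H$ is defined by $z=0$.

\begin{lemma}\label{lem:smooth}
{\rm (1)} The scheme $X$ is a smooth projective surface,
and $\Sigma$ is a smooth irreducible curve, purely inseparable of degree $q$ over $C$.

{\rm (2)} The map $f^*\omega_C\to\Omega_X^1$ extends to an isomorphism from
$$
M:=f^*\omega_C\otimes\cO_X((q-2)\Sigma)
$$
onto a subbundle of $\Omega^1_X$.
\end{lemma}

\begin{proof}
On the chart $z=1$, the derivative of~\eqref{eq:X} with respect to $x$ is $-1$.
Hence $f$ is smooth on $X^\circ$, and $f^*\omega_C$ is a subbundle of $\Omega_X^1$ there.

At every point of $\Sigma$, we have $x\ne 0$. On the chart $x=1$, the equation is
$$
y^q+a-z^{q-1}-bz^q=0,
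$$
and $da,dy,dz$ form a basis of the cotangent bundle of $\overline{V}$.
Writing $db=b'\,da$, we see that the differential of the equation is
$$
(1-b'z^q)\,da+z^{q-2}\,dz.
$$
The coefficient of $da$ is a unit near $\Sigma$.
Therefore $X$ is smooth near $\Sigma$, the forms $dy,dz$ are a basis of $\Omega_X^1$ there,
and $da$ is a unit multiple of $z^{q-2}\,dz$. This proves~(2).

The curve $\Sigma$ is defined by $y^q+a=0$, and so it is smooth and purely inseparable of degree $q$ over $C$.
Finally, $X$ is connected, because the fibers of $f$ are plane curves.
\end{proof}

\subsection{The cohomology of the cotangent bundle}

\begin{theorem}\label{thm:vanishing}
We have $H^1(X,\Omega^1_X)=0$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:smooth} gives an exact sequence of vector bundles
\begin{equation}\label{eq:Omega}
0\to M\to\Omega_X^1\to\omega_X\otimes M^{-1}\to 0.
\end{equation}
The two line bundles have the same $h^1$ by Serre duality. Thus
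\begin{equation}\label{eq:bound}
h^{1,1}(X)\le 2\,h^1(X,M).
\end{equation}
Consider the exact sequence
$$
0\to\cO_{\overline{V}}((q-2)H-X)\to\cO_{\overline{V}}((q-2)H)\to\cO_X((q-2)\Sigma)\to 0.
$$
The first sheaf restricts to $\cO(-2)$ on each fiber $\PP^2$ of $\rho$, so all of its direct images vanish.
Hence $f_*\cO_X((q-2)\Sigma)\cong\cP_{q-2}$ and $R^1f_*\cO_X((q-2)\Sigma)=0$.
By the Leray spectral sequence and Serre duality on $C$, we obtain
$$
H^1(X,M)\cong H^1(C,\omega_C\otimes\cP_{q-2})\cong\Hom(\cP_{q-2},\cO_C)\dual.
$$
By~\eqref{eq:filtration} and Proposition~\ref{prop:sym}, we have $\Hom(\cP_{q-2}/\cP_0,\cO_C)=0$.
Therefore the restriction map
\begin{equation}\label{eq:restriction}
\Hom(\cP_{q-2},\cO_C)\to\Hom(\cP_0,\cO_C)=k
\end{equation}
is injective.
If some homomorphism were mapped to $1\in k$,
then its restriction to $\cP_1\subset\cP_{q-2}$ would split~\eqref{eq:P1}.
This is impossible, because $\xi\ne 0$.
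Hence $H^1(X,M)=0$, and the theorem follows from~\eqref{eq:bound}.
\end{proof}

\begin{remark}
The construction makes sense also for $\xi_{\alpha\beta}=0$ and $c_\alpha=0$.
It then gives the untwisted surface, which has the section $x=y=0$.
The intersection matrix of this section and a fiber has determinant $-1$,
so their Chern classes are linearly independent.
Since~\eqref{eq:bound} and the injectivity of~\eqref{eq:restriction} remain valid,
the untwisted surface has $h^{1,1}=2$.
\end{remark}

\subsection{Chern numbers}

\begin{proposition}\label{prop:chern}
We have $K_X^2=(q-3)(q+2)(2g-2)$ and $c_2(X)=4-4g$.
If $q>3$, then $K_X$ is ample.
If $q=3$, then $f$ is a quasi-elliptic fibration without a section.
\end{proposition}

\begin{proof}
The differential of $\Phi$ along the fibers is $-\lambda$.
Hence the relative tangent bundle of $X^\circ\to C$ is $f^*\cL$, and
$$
\omega_X\cong f^*(\omega_C\otimes\cL^{-1})\otimes\cO_X(m\Sigma)
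$$
for some integer $m$.
Let $T$ be the class of a fiber.
We have $\Sigma\cdot T=q$, and $K_X\cdot T=q(q-3)$ because a fiber is a plane curve of degree $q$.
Thus $m=q-3$, and $K_X$ is numerically equivalent to
\begin{equation}\label{eq:K}
(q^2-q-1)d\,T+(q-3)\Sigma.
\end{equation}
The curve $\Sigma$ has genus $g$, since it is purely inseparable over $C$.
The adjunction formula and~\eqref{eq:genus} now give
$$
\Sigma^2=-q^2d,\qquad K_X\cdot\Sigma=q(2q-1)d.
$$
It follows that $K_X^2=q(q-3)(q^2+q-2)d=(q-3)(q+2)(2g-2)$.
By~\eqref{eq:Omega}, we have
$$
c_2(X)=\bigl(q(q-1)d\,T+(q-2)\Sigma\bigr)\cdot(-d\,T-\Sigma)=-2q(q-1)d=4-4g.
$$

Suppose that $q>3$. Then both coefficients in~\eqref{eq:K} are positive.
An irreducible curve other than $\Sigma$ meets both $T$ and $\Sigma$ non-negatively.
It meets $T$ positively if it is horizontal, and $\Sigma$ positively if it is vertical.
Since moreover $K_X\cdot\Sigma>0$ and $K_X^2>0$, the divisor $K_X$ is ample by the Nakai--Moishezon criterion.

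Suppose that $q=3$.
By the equation on the chart $x=1$, every fiber is a cubic with a cusp at its point on $\Sigma$.
A section of $f$ would lie in the smooth locus $X^\circ\subset V$, and evaluation along it would split~\eqref{eq:P1}.
Hence there is no section.
\end{proof}

\section{Existence of admissible Tango triples}\label{sec:existence}

We fix an integer $\delta\ge 2$, and put
$$
e:=1+\delta q(q-1).
$$
Our curves are cyclic covers of degree $e$ of an ordinary elliptic curve, branched at two points.
We prove admissibility by letting the two branch points come together.
Specialization of branch points is a standard method for computing the $p$-rank of a generic cover;
see, for example, Bouw~\cite{Bouw}.

\subsection{Cyclic covers of an ordinary elliptic curve}
Let $E$ be an ordinary elliptic curve over $k$ with origin $o$.
Because $E$ is ordinary, it carries a line bundle $\cN$ of order exactly $q(q-1)$.
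We fix a nowhere vanishing section $\theta$ of $\cN^{q(q-1)}$.
For a local generator $\nu$ of $\cN$, we define a unit $a_\nu$ by
$$
a_\nu:=\nu^{q(q-1)}/\theta.
$$
Since $a_{u\nu}=(u^{q-1})^q a_\nu$, the forms $da_\nu/a_\nu$ glue to a regular $1$-form on $E$.
If this form were zero, then every $a_\nu$ would have a (unique) $p$th root,
and the sections $a_\nu^{-1/p}\,\nu^{q(q-1)/p}$ would glue to a trivialization of $\cN^{q(q-1)/p}$.
This contradicts the choice of $\cN$.
A non-zero regular $1$-form on $E$ has no zeros, and therefore $da_\nu$ vanishes nowhere.

Let $R$ be a point of $E$ such that the three points $o$, $R$ and $P:=[e]R$ are distinct.
There is a rational function $h$ on $E$ with divisor
$$
(P)+(e-1)(o)-e(R).
$$
Let $\pi\colon C\to E$ be the smooth projective curve obtained by adjoining a root $w$ of $w^e=h$.
Then $\pi$ is a cyclic cover of degree $e$, which is prime to $p$.
It is totally ramified over $P$ and $o$, and \'etale elsewhere.
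In particular, the genus of $C$ is $e$.
Let $P'$ and $o'$ be the two ramification points. We put
$$
\cL:=\pi^*\cN\otimes\cO_C(\delta P'+\delta o'),
$$
which is of degree $d=2\delta\ge 4$.
The rule $\nu^{q-1}\mapsto\pi^*a_\nu$ defines an $\cO_C$-linear map $\pi^*\cN^{q-1}\to F_*\cO_C$.
Let $\cA$ be the saturation in $F_*\cO_C$ of the sum of $\cO_C$ and the image of this map.

\begin{lemma}\label{lem:tango}
There is an isomorphism $\cA/\cO_C\cong\cL^{q-1}$, and $(C,\cA,\cL)$ is a Tango triple.
\end{lemma}

\begin{proof}
Where $\pi$ is \'etale, the form $d(\pi^*a_\nu)$ vanishes nowhere, and $1,\pi^*a_\nu$ is a basis of $\cA$.
Let $s$ be a local parameter at $P'$ or $o'$, and let $c^q\in k$ be the value of $\pi^*a_\nu$ at this point.
Then $\pi^*a_\nu-c^q$ vanishes to order $e$, and hence
$$
\pi^*a_\nu=c^q+(s^{\delta(q-1)})^q\,a'
$$
for a local parameter $a'$.
Near this point, therefore, $da'$ vanishes nowhere, $1,a'$ is a basis of $\cA$,
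and the map $\pi^*\cN^{q-1}\to\cA/\cO_C$ has a zero of order $\delta(q-1)$.
This map is an isomorphism away from $P'$ and $o'$, and so $\cA/\cO_C\cong\cL^{q-1}$.
\end{proof}

\subsection{Admissibility}

\begin{proposition}\label{prop:admissible}
For all but finitely many points $R\in E$, the Tango triple $(C,\cA,\cL)$ is admissible.
\end{proposition}

\begin{proof}
We fix $i$ with $1\le i\le q-2$, and put $\cM:=\cN^{-i}$.
Both $\cM$ and $\cM^q$ are non-trivial of degree $0$, and hence all of their cohomology groups on $E$ vanish.
Since $\cL^{-i}$ is a subsheaf of $\pi^*\cM$ and $\cB$ is locally free,
it suffices to verify the two hypotheses of Lemma~\ref{lem:frob} for $\pi^*\cM$.

For $j\in\Z$, we put
$$
D_j:=\lfloor j/e\rfloor\,(P)+(j-\lceil j/e\rceil)\,(o)-j\,(R),
$$
which is the integral part of $j/e$ times the divisor of $h$.
Then
$$
\pi_*\cO_C=\bigoplus_j\cO_E(D_j)\,w^j,
$$
where $j$ runs through any complete system of residues modulo $e$.
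We have $D_0=0$, and $\deg D_j=-1$ if $e$ does not divide $j$.
Hence $H^0(C,\pi^*\cM^q)=0$.
As $q$ is prime to $e$, we also have
\begin{align*}
H^1(C,\pi^*\cM)&=\bigoplus_{j=1}^{e-1}H^1(E,\cM(D_j))\,w^j,\\
H^1(C,\pi^*\cM^q)&=\bigoplus_{j=1}^{e-1}H^1(E,\cM^q(D_{qj}))\,w^{qj},
\end{align*}
and each summand is of dimension $1$.
The $q$th power map is the direct sum of the $q$-linear maps
$$
\phi_j(R)\colon H^1(E,\cM(D_j))\to H^1(E,\cM^q(qD_j))\to H^1(E,\cM^q(D_{qj})),
$$
where the second arrow comes from $qD_j\le D_{qj}$.
We have to show that, for each $j=1,\dots,e-1$, the map $\phi_j(R)$ is non-zero for almost all $R$.

We let $R$ vary.
For $m\in\Z$, let $\Delta_m\subset E\times E$ be the curve consisting of the points $([m]R,R)$, and put
$$
\cD_j:=\lfloor j/e\rfloor\,\Delta_e+(j-\lceil j/e\rceil)\,\Delta_0-j\,\Delta_1.
$$
The restriction of $\cD_j$ to the fiber $E\times\{R\}$ of $\pr_2$ is $D_j$.
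The divisor $\cD_{qj}-q\cD_j$ is effective and contains no fiber.
The line bundles $(\pr_1^*\cM)(\cD_j)$ and $(\pr_1^*\cM^q)(\cD_{qj})$ have degree $-1$ on every fiber.
Hence their first direct images by $\pr_2$ are line bundles on $E$ whose formation commutes with base change.
The $q$th power map induces a $q$-linear map between these two line bundles,
and its value at $R$ is $\phi_j(R)$.
Thus $\phi_j(R)$ is defined for \emph{every} $R\in E$, and its vanishing is a closed condition on $R$.
It is therefore enough to show that $\phi_j(o)\ne 0$.

For $R=o$, we have $D_j=D_{qj}=-(o)$.
The $q$th power map gives a commutative diagram of sheaves of abelian groups with exact rows
$$
\begin{array}{ccccccccc}
0&\to&\cM(-o)&\to&\cM&\to&\cM|_o&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\cM^q(-o)&\to&\cM^q&\to&\cM^q|_o&\to&0,
\end{array}
$$
and $\phi_j(o)$ is induced by the left vertical arrow.
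Both connecting homomorphisms are bijective, because $\cM$ and $\cM^q$ have no cohomology.
They identify $\phi_j(o)$ with the $q$th power map $\cM|_o\to\cM^q|_o$, which is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By Lemma~\ref{lem:tango} and Proposition~\ref{prop:admissible},
there exists an admissible Tango triple whose curve has genus $e=1+\delta q(q-1)$.
The surface $X$ constructed from it in Section~\ref{sec:surface} has the required properties
by Theorem~\ref{thm:vanishing} and Proposition~\ref{prop:chern}.
\end{proof}

\begin{example}
Since $h^{1,1}=0$ and $h^{1,2}=h^{1,0}$, the Riemann--Roch theorem for $\Omega_X^1$ gives $h^{1,0}=(K_X^2-5c_2)/12$.
For $\delta=2$, the invariants in the three smallest characteristics are as follows.
$$
\begin{array}{c|cccccc}
p&q&g&K_X^2&c_2&h^{1,0}&h^{1,1}\\
\hline
2&4&25&288&-96&64&0\\
3&3&13&0&-48&20&0\\
5&5&41&1120&-160&160&0
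\end{array}
$$
\end{example}

\section{Quotients of supersingular abelian varieties}\label{sec:abelian}

The integer $p^2+1$ is larger than $2$ and is not divisible by $4$.
Hence it has an odd prime divisor $\ell$, which we fix together with a primitive $\ell$th root of unity $\zeta\in k$.
The orbits of multiplication by $p$ on $(\Z/\ell\Z)^\times$ are of the form $\{s,ps,-s,-ps\}$, and have four elements.
Choosing the pair $\pm s$ from each orbit, we obtain a subset $S$ such that
\begin{equation}\label{eq:S}
-S=S,\qquad (\Z/\ell\Z)^\times=S\sqcup pS.
\end{equation}

\subsection{An automorphism without invariant classes of type $(1,1)$}
The following proposition has no analogue in characteristic $0$,
where an automorphism of finite order fixes the Chern class of an ample line bundle.
Its model is the symplectic automorphism of order $5$ of a supersingular abelian surface
that appears in Katsura~\cite{Katsura}.

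\begin{proposition}\label{prop:A}
There exist a supersingular abelian variety $A$ of dimension $\ell-1$
and an automorphism $\sigma$ of $A$ of order $\ell$ with the following properties.
\begin{itemize}
\item[(1)] The eigenvalues of $\sigma^*$ on $H^0(A,\Omega_A^1)$ are $\zeta^s$ $(s\in pS)$,
and those on $H^1(A,\cO_A)$ are $\zeta^s$ $(s\in S)$, each with multiplicity $2$.
\item[(2)] There is a point $t\in A$ of order $\ell$ fixed by $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E_0$ be a supersingular elliptic curve, and let $A_0\cong E_0^{\ell-1}$ be the kernel of the sum $E_0^\ell\to E_0$.
The cyclic permutation of the factors induces an automorphism $\sigma$ of $A_0$ with characteristic polynomial
\begin{equation}\label{eq:charpoly}
(1+u+\dots+u^{\ell-1})^2.
\end{equation}
Let $\fm$ be the maximal ideal of the local ring of $A_0$ at the origin.
The eigenvalues of $\sigma^*$ on $\fm/\fm^2$ are $\zeta^s$ $(s\in(\Z/\ell\Z)^\times)$, each with multiplicity $1$.

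The kernel of the $p$th power Frobenius morphism of $A_0$ is $\alpha_p^{\ell-1}$,
and its subgroup schemes correspond to the linear subspaces of the Lie algebra of $A_0$.
Let $Q$ be the subgroup scheme whose Lie algebra is the annihilator
of the eigenspaces of $\fm/\fm^2$ with $s\in pS$.
It is stable under $\sigma$, and is of order $p^{|S|}$.
We put $A:=A_0/Q$, and denote the induced automorphism again by $\sigma$.

Let $I\subset\fm$ be the ideal of $Q$.
Since the order of $\sigma$ is prime to $p$, we can choose local parameters $x_s$ with $\sigma^*x_s=\zeta^sx_s$
in such a way that $x_s\in I$ for $s\in pS$.
The ideal $I$ contains the regular sequence
\begin{equation}\label{eq:generators}
x_s\quad(s\in pS),\qquad x_s^p\quad(s\in S),
\end{equation}
and comparing colengths, we see that $I$ is generated by it.
Thus~\eqref{eq:generators} is a basis of $I/\fm I$.
On the other hand, $I$ is generated by the maximal ideal $\fn$ of the local ring of $A$ at the origin.
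Hence $\fn/\fn^2\to I/\fm I$ is surjective, and is bijective because both sides have dimension $\ell-1$.
Since $H^0(A,\Omega_A^1)\cong\fn/\fn^2$, this gives the eigenvalues on $H^0(A,\Omega_A^1)$.

The characteristic polynomial of $\sigma$ on $A$ is again~\eqref{eq:charpoly}.
It is equal to the characteristic polynomial on the Dieudonn\'e module of $A$ (see~\cite[Chapter~V]{Demazure}),
whose reduction modulo $p$ is $H^1_{\mathrm{DR}}(A/k)$ (Oda~\cite{Oda}).
So every $\zeta^s$ with $s\ne 0$ occurs twice in $H^1_{\mathrm{DR}}(A/k)$.
The exact sequence
$$
0\to H^0(A,\Omega_A^1)\to H^1_{\mathrm{DR}}(A/k)\to H^1(A,\cO_A)\to 0
$$
and~\eqref{eq:S} complete the proof of~(1).
By~\eqref{eq:charpoly}, the endomorphism $1-\sigma$ is an isogeny of degree $\ell^2$, and~(2) follows.
\end{proof}

\subsection{A free action}
To obtain a free action from $\sigma$, we borrow a device from the construction of flat manifolds with $b_1=0$
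(compare Hiller and Sah~\cite{HillerSah}).

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
We put $G:=(\Z/\ell\Z)^2$, and let $G_0,\dots,G_\ell$ be its subgroups of order $\ell$.
For each $m=0,\dots,\ell$, we choose homomorphisms $\chi_m,\psi_m\colon G\to\Z/\ell\Z$
such that the kernel of $\chi_m$ is $G_m$ and that $\psi_m$ is injective on $G_m$.
Let $(A,\sigma,t)$ be as in Proposition~\ref{prop:A}.
We let $\gamma\in G$ act on the $m$th factor of $Y:=A^{\ell+1}$ by
\begin{equation}\label{eq:action}
x\mapsto\sigma^{\chi_m(\gamma)}(x)+\psi_m(\gamma)\,t.
\end{equation}
This is an action, because $\sigma(t)=t$.
Every $\gamma\ne 0$ belongs to some $G_m$, and acts on the corresponding factor as a non-zero translation.
Hence the action is free, and $Z:=Y/G$ is a smooth projective variety satisfying~(1).

Since $|G|$ is prime to $p$, we have $H^j(Z,\Omega_Z^i)=H^j(Y,\Omega_Y^i)^G$.
Translations act trivially on $H^0(Y,\Omega_Y^1)$ and on $H^1(Y,\cO_Y)$.
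By Proposition~\ref{prop:A}(1), the characters of $G$ that occur in these two spaces are
$$
\zeta^{s\chi_m}\quad(s\in pS)\qquad\textrm{and}\qquad\zeta^{s'\chi_{m'}}\quad(s'\in S),
$$
respectively.
None of them is trivial, and so $h^{1,0}(Z)=h^{0,1}(Z)=0$.
The characters that occur in
$$
H^1(Y,\Omega_Y^1)=H^0(Y,\Omega^1_Y)\otimes H^1(Y,\cO_Y)
$$
are $\zeta^{s\chi_m+s'\chi_{m'}}$.
If $m\ne m'$, this character is non-trivial, because $\chi_m$ and $\chi_{m'}$ are linearly independent.
If $m=m'$, it is non-trivial, because $s\in pS$ and $-s'\in S$ are distinct by~\eqref{eq:S}.
Hence $h^{1,1}(Z)=0$.
Since $pS=-pS$, the group $G$ acts trivially on the determinant of $H^0(Y,\Omega_Y^1)$, and $K_Z$ is trivial.
This proves~(2).

Suppose that $(A,\sigma)$ has been lifted to $(A_r,\sigma_r)$ over $W(k)/p^r$.
By a theorem of Grothendieck (see Oort~\cite[Section~2]{Oort}),
the isomorphism classes of liftings of the abelian scheme $A_r$ to $W(k)/p^{r+1}$
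form a non-empty affine space over $k$.
The automorphism $\sigma_r$ acts on this space by an affine transformation of order dividing $\ell$.
The barycenter of an orbit is a fixed point, and $\sigma_r$ extends to the corresponding lifting.
The extension has order $\ell$, because a homomorphism of abelian schemes has at most one lifting.
By induction, $(A,\sigma)$ lifts to a formal abelian scheme over $W(k)$ with an automorphism of order $\ell$.
Its $\ell$-torsion is \'etale, and so $t$ lifts uniquely to an $\ell$-torsion section, which is fixed by this automorphism.
Therefore the action~\eqref{eq:action} lifts to a free action on a formal lifting of $Y$.
The quotient $\mathfrak{Z}$ is a smooth proper formal lifting of $Z$, which proves~(3).
\end{proof}

\begin{remark}
The Hodge, de Rham and crystalline cohomology groups of $Z$ are the $G$-invariant parts of those of $Y$.
Hence the Hodge--de Rham spectral sequence of $Z$ degenerates, and its crystalline cohomology is torsion free.
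These two conditions and formal liftability together are thus not sufficient for~\eqref{eq:positivity}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
The $W(k)$-module $N:=H^1(\mathfrak{Z},\Omega^1_{\mathfrak{Z}/W(k)})$ is finitely generated,
and $N/pN$ embeds into $H^1(Z,\Omega_Z^1)=0$. Hence $N=0$.
The rigid generic fiber of $\mathfrak{Z}$ is smooth and proper with reduction $Z$,
and its $H^1(\Omega^1)$ is $N[1/p]=0$.
\end{proof}

\subsection{Hypersurface sections}

\begin{lemma}\label{lem:lefschetz}
Let $X$ be a smooth projective variety with $\dim X\ge 4$ and $h^{1,1}(X)=0$.
Then $X$ contains a smooth irreducible ample divisor $D$ with $h^{1,1}(D)=0$.
\end{lemma}

\begin{proof}
Let $D$ be a general member of a sufficiently high multiple of a very ample linear system.
It is smooth and irreducible by Bertini's theorem.
Since $\dim X\ge 4$, Serre duality and Serre vanishing give
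$$
H^2(X,\Omega_X^1(-D))=H^2(X,\cO_X(-D))=H^3(X,\cO_X(-2D))=0.
$$
The first vanishing and $h^{1,1}(X)=0$ imply $H^1(D,\Omega_X^1|_D)=0$.
The other two imply $H^2(D,\cO_D(-D))=0$.
The exact sequence
$$
0\to\cO_D(-D)\to\Omega_X^1|_D\to\Omega_D^1\to 0
$$
then shows that $H^1(D,\Omega_D^1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=2$ is Theorem~\ref{thm:surface}. Suppose that $n\ge 3$.
By Theorem~\ref{thm:quotient}(2) and the K\"unneth formula, every power of $Z$ satisfies $h^{1,1}=0$.
We take a power of dimension at least $n$, and apply Lemma~\ref{lem:lefschetz} until the dimension is $n$.
\end{proof}

\begin{remark}
For $n=3$, Serre duality gives $h^{2,2}=0$ as well.
We do not know whether $h^{2,2}$ can vanish for a smooth projective variety of dimension at least $4$.
\end{remark}

\end{document}
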